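# The sample size required in sequential Monte Carlo

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition on the number of particles for sequential Monte Carlo (SMC) to succeed. It needs no boundedness or mixing assumption. For annealing, start from the target, run the MCMC kernels backwards through the schedule, and record the density of this heating process relative to equilibrium. Up to a polynomial rescaling of $N$, the error of SMC with $N$ particles is the probability that this density ever exceeds $N$, maximized over the starting level. A second pair of bounds determines the convergence rate.

For multimodal targets we deduce that expansion of small sets suffices, and that modes of small weight are harmless unless they gain weight. For every real-analytic potential on a torus, SMC reaches inverse temperature $\beta$ at cost $O(\beta\log^6\beta)$, and the exponent of $\beta$ is optimal. Finally, simulated tempering is never more than polynomially slower than SMC, and can be exponentially faster.

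## 1. Introduction

Schweizer [Sch] asked under which conditions SMC works on multimodal targets that trap ordinary MCMC. He gave sufficient conditions for kernels that are hyperbounded and never move between modes, and noted that these assumptions are hard to meet. The best results since then are as follows.

- **General models.** Chatterjee and Diaconis [CD] found the necessary and sufficient sample size for a single importance sampling step. For $n$ steps, Golowich et al. [G+] bound the sampling error by $n\sqrt{LC/N}$ plus a sum of $n$ tail probabilities of likelihood ratios at level $L$. Here $C$ is a one-step coverage constant. Their lower bounds concern particular models.
- **Multimodal targets.** Paulin, Jasra and Thiery [PJT] bound asymptotic variances. Let $w$ be the least weight of a mode, and let $\gamma$ bound consecutive density ratios. For accuracy $\varepsilon$, Mathews and Schmidler [MS] use $\tilde O((n\gamma/w)^2\varepsilon^{-2})$ particles, with kernels confined to a partition. Lee and Santana-Gijzen [LSG] allow $M$ overlapping components satisfying log-Sobolev inequalities. They use $O(n\max\{\gamma M w^{-1}\varepsilon^{-2},\gamma^{35/8}M^{7/4}w^{-15/8}\})$ particles. They conjecture that $w$ can be replaced by a "total variation" of the weights, or by a bottleneck coefficient as in the tempering theory of [WSH].
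- **Low temperature.** For a fixed potential, Han, Iyer and Slepčev [HIS] obtain cost about $\beta^4$ for SMC. Annealed importance sampling achieves $\beta^2$ [A+, Son]. These results assume nondegenerate critical points and wells of comparable mass.

To our knowledge, no condition was known to be both necessary and sufficient for general models. We give one.

### 1.1 Setting

Let $n\ge1$. Let $\mu_0$ be a law on $E_0$, let $K_j$ be a Markov kernel from $E_{j-1}$ to $E_j$, and let $G_j:E_j\to(0,\infty)$. For $0\le k\le n$ define the path law

$$Q_k(dx_{0:k})=Z_k^{-1}\,\mu_0(dx_0)\prod_{j<k}G_j(x_j)K_{j+1}(x_j,dx_{j+1}).$$

Our only standing assumption is that the normalizing constants $Z_k$ are finite. Let $\mu_k$ be the last marginal of $Q_k$, and put $g_j=G_j/\mu_j(G_j)$.

SMC starts with $N$ independent samples from $\mu_0$. To pass from level $j$ to level $j+1$, it resamples multinomially with weights $G_j$ and moves each particle independently by $K_{j+1}$. Let $\eta_j$ be the empirical measure at level $j$. The estimate of $Z_k$ is $\hat Z_k=\prod_{j<k}\eta_j(G_j)$. Put $W_k=\hat Z_k/Z_k$, so that $W_0=1$. Define

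$$\mathrm{err}(N)=\mathbb E\max_k(1-W_k),\qquad \mathrm{Err}(N)=\sup_{f_0,\dots,f_n}\mathbb E\max_k\big(\mu_k(f_k)-W_k\eta_k(f_k)\big)_+,$$

where $0\le f_k\le1$. Then $0\le\mathrm{err}\le\mathrm{Err}\le1$. We prove lower bounds for $\mathrm{err}$ and upper bounds for $\mathrm{Err}$.

Since $W_k\eta_k(f)$ is unbiased, these one-sided errors control two-sided ones. For $0\le f\le1$,

$$\mathbb E|W_k-1|\le2\,\mathrm{err}(N),\qquad \mathbb E|\eta_k(f)-\mu_k(f)|\le4\,\mathrm{Err}(N).\tag{1}$$

The second bound uses $|\eta_k(f)-\mu_k(f)|\le|1-W_k|+|W_k\eta_k(f)-\mu_k(f)|$.

Let $\rho_{j,k}$ be the law of $X_j$ under $Q_k$. Its density with respect to $\mu_j$ is $h_{j,k}$, where

$$h_{k,k}=1,\qquad h_{j,k}=g_j\,K_{j+1}h_{j+1,k}.$$

We call the model an *annealing* if $E_j=E$, $g_j=d\mu_{j+1}/d\mu_j$, and $K_j$ is reversible for $\mu_j$. Reversibility then gives

$$\rho_{j,k}=\mu_kK_kK_{k-1}\cdots K_{j+1}.\tag{2}$$

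Thus $h_{j,k}$ measures how far a system heated from level $k$ is from equilibrium at level $j$.

### 1.2 The main results

Put $\ell=\log(n+2)$ and

$$D(L)=\max_kQ_k\Big(\max_{j\le k}h_{j,k}(X_j)>L\Big).$$

**Theorem 1.** For every model, every $N$ and every $L>0$,

$$D(L)-\frac NL\ \le\ \mathrm{err}(N)\ \le\ \mathrm{Err}(N)\ \le\ D(L)+5\Big(\frac{(n+1)^2\ell L}{N}\Big)^{1/3}.$$

So the error lies between $D(N/\varepsilon)-\varepsilon$ and $D(N/\mathrm{poly}(n,1/\varepsilon))+\varepsilon$.

In Schweizer's tree model, $h_{j,k}(x)$ is the factor by which the mode $x$ gains mass between levels $j$ and $k$. His bound uses the largest such factor. Theorem 1 shows that what matters is the gain along the ancestry of a typical mode.

To determine the rate, replace the maximum by a sum:

$$S_k=\sum_{j\le k}h_{j,k}(X_j),\qquad\Delta(s)=\max_kQ_k(S_k>s).$$

**Theorem 2.** For every model and every $N$:

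(a) $\mathrm{Err}(N)\le17\sqrt{s\ell/N}+(2n+1)\Delta(s)$ for all $s>0$.

(b) $\mathrm{err}(N)\ge\frac1{36}\Delta(s)\min\{1,\sqrt{s/N}\}$ for all $s\ge16(n+1)$.

(c) $\mathrm{Err}(N)\le3\big(N^{-1}\sum_{0\le j\le k\le n}\mu_j(h_{j,k}^2)\big)^{1/2}$.

For example, suppose $s\ge16(n+1)$, $\Delta(s)\ge1/2$, and $\Delta(Cs)\le\varepsilon/(6n)$ for a constant $C$. Then the number of particles needed for error $\varepsilon<1/72$ is of order $s/\varepsilon^2$, up to a factor $\ell$.

**Corollary 3.** Consider models indexed by a size $d$, with $n$ and $\max_j\mu_j(g_j^2)$ polynomial in $d$. The following are equivalent.

1. For every $\varepsilon$, some $N\le\mathrm{poly}(d,1/\varepsilon)$ gives $\mathrm{err}(N)\le\varepsilon$.
2. For every $\varepsilon$, some $N\le\mathrm{poly}(d,1/\varepsilon)$ gives $\mathbb E|\eta_k(f)-\mu_k(f)|\le\varepsilon$ for all $k$ and all $0\le f\le1$.
3. For every $\varepsilon$, some $L\le\mathrm{poly}(d,1/\varepsilon)$ has $D(L)\le\varepsilon$.

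These results characterize accuracy along the whole sequence. They do not exclude that a run which fails at an intermediate level recovers later.

### 1.3 Multimodal targets

The remaining results concern annealings with $K_j=P_j^{t_j}$. Here $P_j$ is $\mu_j$-reversible and positive semidefinite, for example lazy. Its Dirichlet form is $\mathcal E_j(f)=\mu_j(f(f-P_jf))$. In Theorems 5 and 6, $K_j$ may also be a reversible Markov process with Dirichlet form $\mathcal E_j$, run for time $t_j$.

MCMC needs all sets of measure at most $1/2$ to expand. For SMC, small sets suffice.

**Theorem 4.** Let $w,\lambda\in(0,1]$, $\gamma\ge1$ and $\alpha,\alpha'\ge0$. For $1\le j\le n$, assume $t_j\ge t$, $\mu_j(g_{j-1}>\gamma)\le\alpha'$, and

$$\mathcal E_j(v)\ge\lambda\big(\mu_j(v^2)-\alpha\big)\quad\text{whenever }0\le v\le1\text{ and }\mu_j(v>0)\le w.\tag{3}$$

Then

$$\mathrm{Err}(N)\le34\sqrt{\frac{\gamma(n+1)\ell}{wN}}+\frac{6n^3}{w}\Big(\gamma^2(\alpha+e^{-\lambda t})+2\alpha'\Big).$$

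Condition (3) holds with $\lambda=\phi^2/2$ if $\mathcal E_j(1_A)\ge\phi\mu_j(A)$ whenever $\alpha/2\le\mu_j(A)\le w$.

The theorem needs no decomposition into modes. Its particle count is optimal in $n$, $w$ and $\varepsilon$, up to the factor $\ell$ (see Section 5).

Now suppose the targets are mixtures satisfying a local Poincaré inequality:

$$\mu_j=\int\mu_{j,i}\,w_j(di),\qquad\mathcal E_j(f)\ge\lambda_j\int\mathrm{Var}_{\mu_{j,i}}(f)\,w_j(di).\tag{4}$$

The inequality is required only for $j\ge1$. The components may overlap, and the algorithm need not know them. For Langevin, Glauber and Metropolis dynamics, (4) follows from Poincaré inequalities for the components [GLR, LSG].

If the components of weight below $2w$ have total weight at most $\alpha$, then (4) implies (3) with $\lambda=\min\{1,\min_j\lambda_j/2\}$. This removes the log-Sobolev assumption and the factors of $M$ from [LSG]. The next theorem removes the minimum weight and proves the total-variation form of their conjecture.

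**Theorem 5.** Assume (4) with a common label space. Suppose $\mu_{j+1,i}\le\gamma\mu_{j,i}$ and $w_{j+1}\le r_jw_j$ for all $i$ and $j<n$, and put $R=\prod_{j<n}r_j$. If $t_j\ge2\gamma n^2/\lambda_j$ for all $j\ge1$, then

$$\mathrm{Err}(N)\le4(n+2)\sqrt{\gamma R/N}.$$

We apply this to landscapes whose minimizers may form any compact singular analytic set. Let $\mu_0$ be uniform on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, or standard Gaussian on $\mathbb R^d$. Let $U$ be nonconstant and real-analytic, with $\{U\le\inf U+c\}$ compact for some $c>0$. Put $\mu_j\propto e^{-\beta_jU}\mu_0$. We allow two choices of kernel.

- The Langevin diffusion $dX=\beta_j^{-1}\nabla\log\mu_j(X)\,dt+\sqrt{2/\beta_j}\,dB$. This is the time normalization of [HIS, A+, Son].
- The proximal sampler [LST] with step $\tau_j=\tau/\beta_j$, for fixed $\tau>0$. It adds Gaussian noise of variance $\tau_j$ to $X$ to obtain $Y$, then redraws $X$ given $Y$. If $\nabla^2U$ is bounded and $\tau$ is small, the redraw can be made exactly by rejection sampling.

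**Theorem 6.**

(a) There is a constant $C$, depending only on $U$ and the choice of kernel, with the following property. Let $\beta\ge2$, $n=\lceil\log_2\beta\rceil$, $\beta_0=0$, and $\beta_j=2^{j-n}\beta$ for $j\ge1$. If $N\ge Cn^2/\varepsilon^2$ and $t_j\ge Cn^4\beta_j$, then $\mathrm{Err}(N)\le\varepsilon$. The total cost $N\sum_jt_j$ can thus be taken to be

$$O(\varepsilon^{-2}\beta\log^6\beta).$$

(b) If all global minima are nondegenerate, $t_j\ge Cn^2$ suffices, and the cost is $O(\varepsilon^{-2}\log^5\beta)$.

(c) For every $\delta>0$ there are an analytic $U$ on a torus and $c>0$ with the following property. With Langevin kernels and any increasing schedule from $0$ to $\beta\ge2$, the bound $\mathrm{err}(N)\le1/4$ forces $N\ge c\beta$ or $\sum_jt_j\ge\beta^{1-\delta}$.

As in [HIS, A+, Son], the exponents are independent of dimension, but the constants are not.

Finally, consider simulated tempering with stationary law $\Pi=(n+1)^{-1}\sum_j\delta_j\otimes\mu_j$. From $(j,x)$, it applies $P_j$ with probability $1/4$, where $P_0(x,\cdot)=\mu_0$. It proposes each of the levels $j\pm1$ with probability $1/8$ and accepts by the Metropolis rule. Otherwise it stays. Let $\mathrm{Flow}(A)$ be the stationary probability of a step from $A$ to $A^c$.

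**Theorem 7.**

(a) If $g_j\le\gamma$ and $t_j\le t$ for all $j$, then every set $A$ satisfies

$$\mathrm{Flow}(A)\ge\frac{\min\{\Pi(A),\Pi(A^c)\}-\mathrm{err}(N)}{8(n+1)N\max\{t,\gamma\}}.$$

(b) There is an annealing on $n+1$ points with the following properties, where $b=2(n+1)$.

- All ratios $\mu_k/\mu_j$ are at most $b^2$.
- The bottleneck coefficient $\min_x\prod_j\min\{1,\mu_{j-1}(x)/\mu_j(x)\}$ of [WSH] is at least $b^{-2}$.
- Simulated tempering has conductance at least $1/(4b^3)$.
- For all choices of $t_j\ge1$, $\mathrm{err}(N)\ge\frac12-Nb^{-n}$.

Suppose $\mathrm{err}(N)\le\varepsilon<1/2$. By (a) and [LS, Corollary 1.5], tempering started from $\delta_0\otimes\mu_0$ comes within $2(n+1)\varepsilon$ of $\Pi$ in $O((nN\max\{t,\gamma\})^2\log(1/\varepsilon))$ steps.

Part (b) shows that the converse fails. Taking point masses as components, it also shows that $R$ in Theorem 5 cannot be replaced by a polynomial in $n$ and the inverse bottleneck coefficient.

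**Sources of the methods.** The martingale of Section 2 is classical [DM]. Truncating along typical target paths follows [CD, LPP]. The stopped square-function bound in Section 3 is Burkholder's [Bu]. Section 5 adapts the spectral profile method [GMT] and the propagator estimates of [EM, Sch]. Resolution of singularities is the standard tool for degenerate Laplace integrals [AGV, Wa]. Here it also supplies Poincaré inequalities.

## 2. The basic martingale

Identify each particle $\xi_j^i$ with its ancestral path, so that $\eta_j$ acts on functions of $x_{0:j}$. Let $\mathcal F_j$ be the history through level $j$. Define

$$T_jF(x_{0:j-1})=g_{j-1}(x_{j-1})\int K_j(x_{j-1},dy)\,F(x_{0:j-1},y).$$

The variable $W_j=W_{j-1}\eta_{j-1}(g_{j-1})$ is $\mathcal F_{j-1}$-measurable. Given $\mathcal F_{j-1}$, the paths $\xi_j^i$ are independent with a common law $\Phi_j$. By the definition of the algorithm,

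$$W_j\Phi_j(F)=W_{j-1}\eta_{j-1}(T_jF).\tag{5}$$

For $j=0$ we put $\Phi_0=\mu_0$ and $T_0F=\mu_0(F)$, and read the right side as this constant.

Fix $k$ and a $Q_k$-integrable $F\ge0$. Put

$$F_j=T_{j+1}\cdots T_kF,\qquad M_j=W_j\eta_j(F_j).$$

By (5), $M_j$ is a martingale from $M_{-1}=Q_k(F)$ to $M_k=W_k\eta_k(F)$. In particular,

$$\mathbb E[W_k\eta_k(F)]=Q_k(F).\tag{6}$$

When $k$ is fixed we write $h_j$ for $h_{j,k}(x_j)$. If $F$ depends only on $x_{0:j}$, then $F_j=Fh_j$.

## 3. Lower bounds

**Lemma 8.** For any sets of paths $B_j\subset E_0\times\dots\times E_j$, $0\le j\le k$,

$$\mathrm{err}(N)\ge Q_k(X_{0:j}\in B_j\text{ for some }j)-N\sum_{j\le k}Q_j(B_j).$$

In particular, $\mathrm{err}(N)\ge\rho_{j,k}(A)-N\mu_j(A)$ for every $A\subset E_j$.

*Proof.* Let $F$ be the indicator that a path avoids every $B_j$. If some particle at some level $j$ lies in $B_j$, then $W_j\le NW_j\eta_j(B_j)$. Otherwise $W_k=W_k\eta_k(F)$. In both cases,

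$$\min_lW_l\le W_k\eta_k(F)+N\sum_{j\le k}W_j\eta_j(B_j).$$

Take expectations and use (6). ∎

**Proof of the lower bound in Theorem 1.** Fix $k$. Let $B_j$ be the event that $j$ is the first index with $h_j>L$. Then

$$Q_k(X_{0:j}\in B_j)=Q_j(h_j1_{B_j})\ge LQ_j(B_j).$$

These events are disjoint, so $\sum_jQ_j(B_j)\le1/L$. Apply Lemma 8 and maximize over $k$. ∎

This argument uses only (6). It therefore also applies to residual, stratified and systematic resampling.

**Proof of Theorem 2(b).** Write $\varepsilon=\mathrm{err}(N)$ and fix $k$. We have

$$\mathbb E(W_k-1)_+\le\varepsilon,\qquad\mathbb E|W_k-1|\le2\varepsilon,\qquad\mathbb P(\min_jW_j<1/2)\le2\varepsilon.$$

Take $M_j=W_j\eta_j(h_j)$ and reveal the particles one at a time, level by level. By (5), the variables

$$\delta_{j,i}=N^{-1}\big(W_jh_j(\xi_j^i)-M_{j-1}\big)$$

are martingale differences. Write them in order as $\delta_m$, with partial sums $Y_m$. After level $j$ the partial sum is $M_j-1$. Its final value is $W_k-1$.

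Let $0<a\le1$, and let $\sigma$ be the first $m$ with $|Y_m|>a$. Doob's inequality gives $\mathbb P(\sigma<\infty)\le2\varepsilon/a$.

Let $\psi(y)=y^2$ for $|y|\le a$, and $\psi(y)=2a|y|-a^2$ otherwise. This function is convex and has bounded derivative. The quantity

$$\psi(Y_m)-\psi(Y_{m-1})-\psi'(Y_{m-1})\delta_m$$

is nonnegative, and it equals $\delta_m^2$ when $m<\sigma$. Summing and taking expectations gives

$$\mathbb E\sum_{m<\sigma}\delta_m^2\le\mathbb E\psi(W_k-1)\le4a\varepsilon.\tag{7}$$

Let $A_j\in\mathcal F_j$ be the event that $W_0,\dots,W_j\ge1/2$ and that $\sigma$ has not occurred by the end of level $j$. On $A_j$ we have $M_{j-1}\le2$. A particle with $h_j>8$ then satisfies $N\delta_{j,i}\ge W_jh_j/2$, and hence $W_jh_j^2\le8N^2\delta_{j,i}^2$.

Put $S'=\sum_{j\le k}h_j1\{h_j>8\}$. Using $A_k\subset A_j$, the martingale property, and (7),

$$\mathbb E[W_k\eta_k(S');A_k]\le\sum_{j\le k}\mathbb E\big[W_j\eta_j(h_j^21\{h_j>8\});A_j\big]\le32Na\varepsilon.$$

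Also,

$$\mathbb E[W_k;A_k^c]\le\mathbb E(W_k-1)_++\mathbb P(A_k^c)\le3\varepsilon+2\varepsilon/a\le5\varepsilon/a.$$

If $S_k>s\ge16(n+1)$, then $S'>s/2$. Hence (6) gives

$$Q_k(S_k>s)\le5\varepsilon/a+64Na\varepsilon/s.$$

Take $a=b/4$ with $b=\min\{1,\sqrt{s/N}\}$. The right side is then at most $36\varepsilon/b$. ∎

## 4. Upper bounds

For $\Lambda\ge1$, let $\Omega_j=\{W_0,\dots,W_j\le\Lambda\}$. This event belongs to $\mathcal F_{j-1}$.

**Lemma 9.** Let $0\le F\le1$ vanish on $\{S_k>s\}$. For $j\le k$ and $|\theta|\le N/(4\Lambda s)$,

$$\mathbb E\big[e^{\theta(M_j-Q_k(F))};\Omega_j\big]\le e^{4\Lambda\theta^2s/N}.$$

*Proof.* We add to the exponent a term that pays for all future variance. Put $a=4\Lambda\theta^2/N$, so that $as\le|\theta|$. Define

$$J_j=T_{j+1}\cdots T_k\Big(F\sum_{j<i\le k}h_i\Big),\qquad V_j=\theta F_j+aJ_j.$$

Then $T_j(V_j+ah_jF_j)=V_{j-1}$.

We have $F_j\le h_j$, and $F_j=0$ wherever $h_j>s$. Thus $F_j\le s$. Also $0\le J_j\le sF_j$, so $|V_j|\le2|\theta|F_j$. On $\Omega_j$ it follows that

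$$|W_jV_j/N|\le1/2,\qquad W_jV_j^2/N\le ah_jF_j.$$

Use $e^x\le1+x+x^2$ for $x\le1$, and then (5). On $\Omega_j$,

$$\mathbb E\big[e^{W_j\eta_j(V_j)}\mid\mathcal F_{j-1}\big]=\Phi_j(e^{W_jV_j/N})^N\le e^{W_j\Phi_j(V_j+ah_jF_j)}=e^{W_{j-1}\eta_{j-1}(V_{j-1})}.$$

Iterating gives $\mathbb E[e^{W_j\eta_j(V_j)};\Omega_j]\le e^{V_{-1}}$. Finally, $V_{-1}\le\theta Q_k(F)+as$ and $W_j\eta_j(V_j)\ge\theta M_j$. ∎

Suppose $4\Lambda s\ell\le N$. Consider at most $n+1$ variables of the form $Y=\pm(M_j-Q_k(F))1_{\Omega_j}$, where $j,k,F$ may vary as in Lemma 9. Jensen's inequality gives

$$\theta\,\mathbb E\max Y_+\le\log\big(1+(n+1)e^{4\Lambda\theta^2s/N}\big)\le\ell+4\Lambda\theta^2s/N.$$

The choice $\theta=\sqrt{N\ell/(4\Lambda s)}$ is admissible and yields

$$\mathbb E\max Y_+\le4\sqrt{\Lambda s\ell/N}.\tag{8}$$

For $F=f_k1\{S_k\le s\}$ we have

$$\mu_k(f_k)-W_k\eta_k(f_k)\le\min\{1,\ \Delta(s)+Q_k(F)-M_k\}.$$

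Therefore

$$\mathrm{Err}(N)\le\Delta(s)+\mathbb P(\Omega_n^c)+4\sqrt{\Lambda s\ell/N}.\tag{9}$$

**Proof of the upper bound in Theorem 1.** Put $x=((n+1)^2\ell L/N)^{1/3}$. We may assume $x\le1/5$. Take $s=(n+1)L$ and $\Lambda=(n+1)/x$. Then $\Delta(s)\le D(L)$ and $\Lambda s\ell/N=x^2$. Markov's inequality gives $\mathbb P(\Omega_n^c)\le n/\Lambda\le x$. Apply (9). ∎

**Proof of Theorem 2(a).** Take $\Lambda=2$. We may assume $8s\ell\le N$, since otherwise the bound exceeds $1$.

For $k\ge1$, take $F=1\{S_k\le s\}$. Since $W_k=W_{k-1}\eta_{k-1}(T_k1)$, the difference $W_k-M_{k-1}$ is nonnegative and has mean at most $\Delta(s)$.

If $k$ is the first index with $W_k>2$, then $\Omega_{k-1}$ holds. Moreover, either $W_k-M_{k-1}>1/2$ or $M_{k-1}-Q_k(F)>1/2$. Markov's inequality and (8) give

$$\mathbb P(\Omega_n^c)\le2n\Delta(s)+8\sqrt{2s\ell/N}.$$

Substitute this in (9) and use $12\sqrt2<17$. ∎

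**Proof of Theorem 2(c).** Take $\Lambda=2$ and any $0\le F\le1$. The martingale difference $1_{\Omega_i}(M_i-M_{i-1})$ has conditional variance at most $2W_i\Phi_i(h_i^2)/N$. By orthogonality and (6),

$$\mathbb E[(M_j-Q_k(F))^2;\Omega_j]\le v_k:=\frac2N\sum_{i\le k}\mu_i(h_{i,k}^2).$$

Put $v=\sum_kv_k$. For $F=1$ we have $M_{k-1}=W_k$. Considering the first $k$ with $W_k>2$ therefore gives $\mathbb P(\Omega_n^c)\le v$. Taking $F=f_k$ now gives $\mathrm{Err}(N)\le\min\{1,v+\sqrt v\}\le2\sqrt v$. ∎

**Proof of Corollary 3.** Theorem 1 and (1) give $1\Rightarrow3\Rightarrow2$.

For $2\Rightarrow1$, suppose the errors in statement 2 are at most $\delta$, and let $\kappa=\max_j\mu_j(g_j^2)$. Truncating $g_j$ at $\gamma$ gives

$$\mathbb E(1-\eta_j(g_j))_+\le\kappa/\gamma+\gamma\delta.$$

Also $1-W_k\le\sum_{j<n}(1-\eta_j(g_j))_+$ for every $k$. Optimizing $\gamma$ gives $\mathrm{err}(N)\le2n\sqrt{\kappa\delta}$. ∎

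## 5. Local mixing

Write $\|\cdot\|_j$ for the norm of $L^2(\mu_j)$.

**Proof of Theorem 4.** Fix $k$ and put

$$L=2\gamma/w,\qquad e_j=\mu_j((h_j-L)_+),\qquad\zeta=w^{-1}\big(\gamma^2(\alpha+e^{-\lambda t})+2\alpha'\big).$$

Then $e_k=0$. We show that $e_{j-1}\le e_j+\zeta$.

Let $u=\min\{h_j,L\}$ and $v_r=(P_j^ru-1/w)_+$. Then $0\le v_r\le L$, and Markov's inequality gives $\mu_j(v_r>0)\le w$. Jensen's inequality gives $v_{r+1}\le P_jv_r$. Since $P_j^2\le P_j$ as operators, (3) applied to $v_r/L$ gives

$$\|v_{r+1}\|_j^2\le\|v_r\|_j^2-\mathcal E_j(v_r)\le(1-\lambda)\|v_r\|_j^2+\lambda\alpha L^2.$$

Hence $\|v_{t_j}\|_j^2\le L^2(\alpha+e^{-\lambda t})$. Using $(x-1/w)_+\le wx^2/4$ and $\mu_j(h_j-u)=e_j$, we obtain

$$\mu_j\big((K_jh_j-2/w)_+\big)\le e_j+\gamma^2w^{-1}(\alpha+e^{-\lambda t}).$$

Since $h_{j-1}=g_{j-1}K_jh_j$,

$$(h_{j-1}-L)_+\le g_{j-1}(K_jh_j-2/w)_++(2/w)(g_{j-1}-\gamma)_+.$$

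Integrating against $\mu_{j-1}$ gives $e_{j-1}\le e_j+\zeta$.

Thus $Q_k(h_j>2L)=\mu_j(h_j;h_j>2L)\le2e_j\le2n\zeta$. A union bound over $j<k$ gives $\Delta(2L(n+1))\le2n^2\zeta$. Theorem 2(a) now gives the error bound.

For the last assertion, apply the expansion hypothesis to the level sets of $v^2$ and use Cauchy–Schwarz:

$$\phi\big(\mu_j(v^2)-\alpha/2\big)\le\frac12\iint|v(x)^2-v(y)^2|\,\mu_j(dx)P_j(x,dy)\le\sqrt{2\mathcal E_j(v)\mu_j(v^2)}.$$

When $\mu_j(v^2)>\alpha$, squaring gives (3). Otherwise (3) is trivial. ∎

**From (4) to (3).** If $\mu_j(v>0)\le w$, a component of weight at least $2w$ has $\mu_{j,i}(v>0)\le1/2$. Cauchy–Schwarz then gives $\mathrm{Var}_{\mu_{j,i}}(v)\ge\mu_{j,i}(v^2)/2$. Sum over these components.

**Sharpness of Theorem 4.** Let $w\le1/256$ and $n\ge2\log_2(1/w)$. Take two states and $P_j=I$. Give the first state mass $2w$ for $j\le n/2$, then raise its mass to $1/2$, at most doubling it at each step. The hypotheses hold with $\gamma=2$, $\lambda=1$ and $\alpha=\alpha'=0$.

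With $Q_n$-probability $1/2$, we have $S_n>n/(8w)$. Theorem 2(b) gives

$$\mathrm{err}(N)\ge\tfrac1{72}\min\{1,\sqrt{n/(8wN)}\}.$$

**Proof of Theorem 5.** Let $1\le j<n$ and $F=K_jf$. The spectral theorem gives $\mathcal E_j(F)\le\|f\|_j^2/(2t_j)$, in discrete or continuous time. By (4),

$$\gamma\int\mathrm{Var}_{\mu_{j,i}}(F)\,w_j(di)\le\frac{\|f\|_j^2}{4n^2}.$$

For each label $i$, the bound $\mu_{j+1,i}\le\gamma\mu_{j,i}$ gives

$$\|F\|_{L^2(\mu_{j+1,i})}\le|\mu_{j,i}(F)|+\sqrt{\gamma\,\mathrm{Var}_{\mu_{j,i}}(F)}.$$

Take norms in $L^2(w_{j+1})$. Using $w_{j+1}\le r_jw_j$ and $\int\mu_{j,i}(F)^2\,w_j(di)\le\|f\|_j^2$, we obtain

$$\|K_jf\|_{j+1}\le\sqrt{r_j}\,\Big(1+\frac1{2n}\Big)\|f\|_j.\tag{10}$$

Fix $k$ and put $u_j=K_jh_j$, so that $u_k=1$ and $h_j=g_ju_{j+1}$. Reversibility gives

$$\mu_j(fu_j)=\mu_{j+1}(u_{j+1}K_jf).$$

By (10) and duality, $\|u_j\|_j\le\sqrt{r_j}(1+\frac1{2n})\|u_{j+1}\|_{j+1}$. Since $g_j\le\gamma r_j$ and every $r_j\ge1$, for $0\le j<k$ we get

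$$\mu_j(h_j^2)=\mu_{j+1}(g_ju_{j+1}^2)\le e\gamma\,r_j\cdots r_{k-1}\le e\gamma R.$$

Apply Theorem 2(c), whose sum has at most $(n+2)^2/2$ terms. ∎

## 6. Analytic potentials

Subtract a constant so that $\min U=0$. Constants in this section may depend on $U$. We use two published results.

**Resolution of singularities** [Hi, BM]. There are a neighbourhood $O$ of the compact set $\{U=0\}$, an analytic $d$-manifold $\mathcal M$, and a proper analytic map $\varphi:\mathcal M\to O$ with two properties. The map is a diffeomorphism over $O\setminus\{U=0\}$. Near every point of $\mathcal M$ there are coordinates in which both $U\circ\varphi$ and $\det D\varphi$ are monomials times nonvanishing analytic functions.

**The log-concave Poincaré inequality** [Bo]. Every log-concave probability measure $\nu$ on $\mathbb R^d$ satisfies $\mathrm{Var}_\nu(f)\le C\,\nu(|x|^2)\,\nu(|\nabla f|^2)$, with $C$ absolute.

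**Proof of Theorem 6(a).** We verify the hypotheses of Theorem 5.

*Step 1: the mixture.* Cover $\varphi^{-1}\{U=0\}$ by finitely many coordinate cubes $(-1,1)^d$ centred at its points, with each chart extending beyond the closed cube. By absorbing the nonvanishing factor into one coordinate and rescaling, we may arrange that $U\circ\varphi=c|y^\kappa|$ in each cube. Here $c>0$ and the multi-index $\kappa\ne0$ depend on the cube.

On each cube put $\psi(y)=\prod_l\exp(-1/(1-y_l^2))$, extended by zero. Choose $c_0>0$ so small that $\{U\le c_0\}\subset O$ and the cubes cover its preimage. Let $\chi$ be smooth, zero on $(-\infty,c_0]$ and positive elsewhere. Then

$$\Psi=\chi(U\circ\varphi)+\sum_{\text{cubes}}\psi$$

is smooth and positive on $\mathcal M$.

Let $i$ range over the orthants of the cubes. Pull $\mu_0$ back to orthant $i$, multiply by $\psi/\Psi$, and push forward again. Call the resulting measure $\nu_i$. The remainder $\nu_*=\mu_0-\sum_i\nu_i$ is nonnegative and is carried by $\{U>c_0\}$.

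After reflecting coordinates, $e^{-bU}\nu_i$ is the image under $\varphi$ of

$$e^{-bcy^\kappa}\,y^m\,\psi(y)A(y)\,dy\quad\text{on }(0,1)^d.\tag{11}$$

Here $m$ is a multi-index, and $A$ is smooth and positive on $[0,1]^d$. Let $Z_i(b)$ be the mass of (11), and put $Z(b)=\mu_0(e^{-bU})$.

At inverse temperature $b$, our components are the normalized measures $e^{-bU}\nu_i$, with weights $Z_i(b)/Z(b)$. We decompose the remainder into point masses $\delta_x$, labelled by $x$, with weight measure $e^{-bU}\nu_*/Z(b)$. Point masses have zero variance, so no mixing is required away from the minimizers.

*Step 2: $\gamma$ and $R$ are bounded.* Fix $i$ and put $\sigma_i=\min_{l:\kappa_l>0}(m_l+1)/\kappa_l$. For $0<z_0<\sigma_i$, Mellin inversion gives

$$Z_i(b)=\frac1{2\pi\mathrm i}\int_{\Re z=z_0}\Gamma(z)(bc)^{-z}\zeta(z)\,dz,\qquad\zeta(z)=\int y^{m-z\kappa}\psi A\,dy.$$

Integrate by parts once in each variable. The boundary terms vanish, so

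$$\zeta(z)=\prod_l(z\kappa_l-m_l-1)^{-1}\int y^{m+\mathbf 1-z\kappa}\,\partial_1\cdots\partial_d(\psi A)\,dy.$$

This continues $\zeta$ meromorphically to a strip extending slightly beyond $\Re z=\sigma_i$. There it is bounded away from the point $\sigma_i$. That point is a pole, since $\zeta(z)\to\infty$ as $z\uparrow\sigma_i$.

The Gamma function decays exponentially in vertical strips, so we may shift the contour past this pole. We obtain

$$Z_i(b)=b^{-\sigma_i}\big(p_i(\log b)+O(b^{-c'})\big)\tag{12}$$

for some $c'>0$ and a nonzero polynomial $p_i$. Its leading coefficient is positive because $Z_i>0$. Consequently,

$$\log\frac{Z_i(2b)}{Z_i(b)}=-\sigma_i\log2+\frac{(\deg p_i)\log2}{\log b}+O(\log^{-2}b).\tag{13}$$

The remainder has mass at most $e^{-c_0b}$. Hence $Z$ satisfies (12) and (13) with exponent $\sigma=\min_i\sigma_i$ and degree $\max\{\deg p_i:\sigma_i=\sigma\}$.

Subtract the two versions of (13). When a large $b$ is doubled, the weight of component $i$ grows by a factor at most $\exp(C/\log^2b)$. The weight of a point label is multiplied by at most $e^{-c_0b}Z(b)/Z(2b)$, which is below $1$ for large $b$. At every step, all weight ratios are at most $Z(\beta_j)/Z(\beta_{j+1})\le C$.

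Since $2^{j-1}<\beta_j\le2^j$ for $j\ge1$, we can take $\log r_j\le C/(j+1)^2$. Thus $R\le C$. The density ratio within component $i$ is at most $Z_i(\beta_j)/Z_i(\beta_{j+1})\le C$, so $\gamma\le C$ as well.

*Step 3: Poincaré inequalities for the components.* Substitute $y_l=e^{-v_l}$ in (11). The density on $(0,\infty)^d$ becomes $A(e^{-v})e^{-V(v)}$, where

$$V(v)=bc\,e^{-\kappa\cdot v}+(m+\mathbf 1)\cdot v+\sum_l\frac1{1-e^{-2v_l}}.$$

This function is convex, because $(1-e^{-2v_l})^{-1}=\sum_{r\ge0}e^{-2rv_l}$.

For $b\le2^n$, we have $V\le Cn$ on $[n,n+1]^d$. Everywhere, $V\ge|v|_1$. The probability density proportional to $e^{-V}$ is therefore at most $e^{Cn-|v|_1}$, and its second moment is $O(n^2)$. By [Bo], its Poincaré constant is $O(n^2)$.

The factor $A$ is bounded above and below, so it changes this constant by a bounded factor. The map $v\mapsto\varphi(e^{-v})$ is Lipschitz. Hence every component satisfies

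$$\mathrm{Var}_{\mu_{j,i}}(f)\le C_P\,\mu_{j,i}(|\nabla f|^2),\qquad C_P=Cn^2.\tag{14}$$

*Step 4: the kernels.* For Langevin dynamics, $\mathcal E_j(f)=\beta_j^{-1}\mu_j(|\nabla f|^2)$. So (4) holds with $\lambda_j=1/(\beta_jC_P)$.

For the proximal sampler we give the short proof of the known gap bound (see [CCSW]). Let $I$, $X$ and $Y$ be the label, the position and the noisy position. The operator $P_jf=\mathbb E[\mathbb E[f(X)\mid Y]\mid X]$ is reversible and positive semidefinite. Its Dirichlet form satisfies

$$\mathcal E_j(f)=\mathbb E\,\mathrm{Var}(f(X)\mid Y)\ge\mathbb E\,\mathrm{Var}(f(X)\mid Y,I).$$

Condition on $I=i$. For bounded $q$, put $u(x)=\mathbb E[q(Y)\mid X=x]$. Gaussian integration by parts and Cauchy–Schwarz give $|\nabla u(x)|^2\le\tau_j^{-1}\mathrm{Var}(q(Y)\mid X=x)$. By (14),

$$\mathrm{Var}\,u(X)\le\frac{C_P}{\tau_j}\big(\mathrm{Var}\,q(Y)-\mathrm{Var}\,u(X)\big).$$

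Thus the squared maximal correlation of $X$ and $Y$ is at most $C_P/(C_P+\tau_j)$. Maximal correlation is symmetric, so

$$\mathbb E\,\mathrm{Var}(f(X)\mid Y)\ge\frac{\tau_j}{C_P+\tau_j}\mathrm{Var}\,f(X).$$

Averaging over $i$ proves (4) with $\lambda_j=\tau_j/(C_P+\tau_j)$.

For both kernels, $1/\lambda_j\le Cn^2\beta_j$. Theorem 5 finishes the proof. ∎

**Proof of Theorem 6(b).** There are finitely many global minima. Let the $\nu_i$ be the restrictions of $\mu_0$ to small disjoint balls around them, on which $U$ is strongly convex. Treat the remainder as point masses again.

Laplace's method gives (12) with $\sigma_i=d/2$ and $p_i$ constant. So Step 2 still bounds $\gamma$ and $R$. The Brascamp–Lieb inequality gives (14) with $C_P=C/\beta_j$. Step 4 then gives $1/\lambda_j\le C$. ∎

**Proof of Theorem 6(c).** Choose an integer $p\ge2$ with $2/p\le\delta$, and put $d=2p^2$. On $\mathbb T^d$ let

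$$U(x)=\sum_l\sin^{2p}(\pi x_l),\qquad q(x)=\sum_l\sin^2(\pi x_l).$$

Scaling each coordinate gives $\mu_n(q)\le C\beta^{-1/p}$, and $Z(b)\ge cb^{-p}$ for $b\ge1$. Since $\nabla U\cdot\nabla q\ge0$, the Langevin generator at inverse temperature $b$ satisfies $\mathcal Lq\le C/b$.

Suppose $\sum_lt_l\le\beta^{1-2/p}$. Let $j$ be the last level with $\beta_j\le\beta^{1-1/p}$. By (2),

$$\rho_{j,n}(q)\le C\beta^{-1/p}+C\sum_{l>j}t_l/\beta_l\le C_1\beta^{-1/p}.$$

So $A=\{q\le2C_1\beta^{-1/p}\}$ has $\rho_{j,n}(A)\ge1/2$. Its volume is at most $C\beta^{-p}$. Therefore

$$\mu_j(A)\le\frac{C\beta^{-p}}{Z(\beta^{1-1/p})}\le\frac{C}{\beta}.$$

Lemma 8 gives $\mathrm{err}(N)\ge1/2-CN/\beta$. ∎

## 7. Comparison with tempering

Let $A_0,\dots,A_n\subset E$. Apply Lemma 8 with $B_0=A_0$ and $B_j=\{x_{j-1}\notin A_{j-1},\,x_j\in A_j\}$. A path that ends in $A_k$ meets some $B_j$.

Under $Q_j$, the pair $(X_{j-1},X_j)$ has law $\mu_j(dx)P_j^{t_j}(x,dy)$. Each stationary step of $P_j$ enters $A_j$ with probability $\mathcal E_j(1_{A_j})$. Hence, for every $k$,

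$$\mu_k(A_k)\le\mathrm{err}(N)+N\Big(\mu_0(A_0)+\sum_{j\ge1}\big[\mu_j(A_j\setminus A_{j-1})+t_j\mathcal E_j(1_{A_j})\big]\Big).\tag{15}$$

**Proof of Theorem 7(a).** Let $A_j$ be the slice of $A$ at level $j$. By the definition of the tempering chain,

$$8(n+1)\,\mathrm{Flow}(A)=2\sum_{j\ge0}\mathcal E_j(1_{A_j})+\sum_{j\ge1}(\mu_{j-1}\wedge\mu_j)(A_{j-1}\triangle A_j).\tag{16}$$

Replacing $A$ by its complement if necessary, assume $\mu_0(A_0)\le1/2$. Then $\mu_0(A_0)\le2\mathcal E_0(1_{A_0})$. Also $\mu_j\le\gamma(\mu_{j-1}\wedge\mu_j)$. So the expression multiplying $N$ in (15) is at most $\max\{t,\gamma\}$ times (16). Average (15) over $k$. ∎

**Proof of Theorem 7(b).** On $E=\{0,\dots,n\}$ put

$$\mu_j(x)\propto\begin{cases}b^x,&x<j,\\ b^{x-2},&x\ge j.\end{cases}$$

For $j\ge1$, let $P_j$ redraw a point of $\{j-1,j\}$ from $\mu_j$ conditioned on that pair, and fix every other point. It is an orthogonal projection, so $K_j=P_j$ for every $t_j\ge1$.

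Each unnormalized weight is nondecreasing in $j$ and rises by a total factor at most $b^2$. The same is then true of the normalizing constant. This proves the bounds on the ratios and on the bottleneck coefficient.

For the conductance, assume again that $\mu_0(A_0)\le1/2$. We have $A_k\subset A_0\cup\bigcup_j(A_{j-1}\triangle A_j)$. The ratio bound and (16) give

$$\mu_k(A_k)\le8(n+1)b^2\,\mathrm{Flow}(A)=4b^3\,\mathrm{Flow}(A).$$

Average over $k$.

For SMC, note that $\mu_n(n-1)\ge1-2/b$ and $P_j(j,j-1)=b/(b+1)\ge1-1/b$. By (2),

$$\rho_{0,n}(0)\ge(1-2/b)(1-1/b)^{n-1}\ge1-\frac{n+1}{b}=\frac12.$$

But $\mu_0(0)\le b^{-n}$. Apply Lemma 8. ∎

**Example: the mean-field Potts model.** Schweizer observed that his upper bounds blow up for this model, where tempering is known to be slow [BR]. Inequality (15) shows that SMC itself fails.

Take $d$ spins with three colours and colour proportions $p$, and Gibbs weights $\exp(bd|p|^2/2)$. Fix $\beta>4\log2$. Use any schedule in $[0,\beta]$ from $0$ to $\beta$, with single-site kernels $P_j$.

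By [EW], every maximizer of $b|p|^2/2-\sum_ap_a\log p_a$ has largest coordinate either equal to $1/3$ or at least $2/3$. Only the first case occurs at $b=0$, and only the second at $b=\beta$.

Let $A=\{\max_ap_a>1/2\}$. Stirling's formula and compactness of $[0,\beta]$ show that $\mu_0(A)$, $\mu_n(A^c)$ and every $\mathcal E_j(1_A)$ are at most $Ce^{-cd}$. Taking $A_j=A$ in (15) gives

$$\mathrm{err}(N)\ge1-C'N\Big(1+\sum_jt_j\Big)e^{-cd}.$$

So every such schedule requires exponential work.
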